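\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\circ\mathrm{d}}

\title{An explosion criterion for differential equations\\ driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bB$ be the canonical rough path lift of a fractional Brownian motion with Hurst parameter $H\in(\frac14,\frac12)$, and let $V$ be smooth with bounded derivatives. We determine when the solution to $\mathrm{d}Y_t=V(Y_t)\sd\bB_t$ can explode in finite time. For $H\ge\frac13$ it almost surely does not, although the corresponding pathwise statement is false. For $H>\frac13$ it suffices that the first derivative of $V$ be bounded. For $H<\frac13$ an explicit equation in the plane explodes with positive probability, and a concave growth bound $|V(y)|\le C\phi(|y|)$ rules out explosion if and only if $\int^\infty\phi(r)^{2-1/H}\dd r=\infty$. The proofs rest on the Stratonovich--Skorohod correction. A conditional version of the conversion formula gives estimates that do not involve the Jacobian of the flow, and a lower bound on a Cameron--Martin norm shows that the correction can act as a superlinear drift.
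\end{abstract}

\section{Introduction}

Fractional Brownian motion is the basic model of noise with memory, and the equations it drives in applications often have unbounded coefficients. When $H>\frac14$, a $d$-dimensional fractional Brownian motion $B$ has a canonical geometric lift $\bB$ \cite{CQ,FV}. For smooth vector fields $V=(V_0,\ldots,V_d)$ on $\R^e$, the theory of rough paths \cite{Lyons} then provides a unique solution to the rough differential equation (RDE)
\begin{equation}\label{rde}
\mathrm{d}Y_t=V_0(Y_t)\dd t+\sum_{i=1}^dV_i(Y_t)\sd\bB^i_t,\qquad Y_0=y_0,
\end{equation}
up to an explosion time $\zeta\in(0,\infty]$. This paper is about the question whether the classical global Lipschitz condition forces $\zeta=\infty$.

For $H>\frac12$ it does, by Young's inequality \cite{NR}. For $H=\frac12$ it does as well, for a probabilistic reason. The equation can be rewritten in It\^o form,
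\[
\mathrm{d}Y_t=\Big(V_0+\frac12\sum_{i=1}^d\nabla V_i\,V_i\Big)(Y_t)\dd t+\sum_{i=1}^dV_i(Y_t)\dd B^i_t,
\]
and the correction term has linear growth.

For $H<\frac12$, global existence is classical for linear vector fields, and for vector fields that are bounded together with their derivatives \cite[Chapter 10]{FV}. The general unbounded case has been studied by Davie \cite{Davie}, Lejay \cite{Lejay09,Lejay12}, Bailleul and Catellier \cite{BC}, and Li and Ying \cite{LY}; see \cite{RS} for unbounded drifts. These criteria are pathwise. They either restrict the growth of the noise coefficients further, or impose global regularity on products such as $\nabla V_i\,V_j$. The preprint \cite{GL} announces global existence for geometric drivers under linear growth conditions, but bounded derivatives alone do not suffice for a pathwise result at any H\"older exponent below $\frac12$; see Proposition \ref{pathwise}. To our knowledge, it was not known for any $H\in(\frac14,\frac12)$ whether \eqref{rde} can explode when all derivatives of $V$ are bounded.

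The answer changes at $H=\frac13$. We call $\phi:[0,\infty)\to[1,\infty)$ a \emph{gauge} if it is non-decreasing and concave.

\begin{theorem*}
Let $V$ be smooth and globally Lipschitz, and let $y_0\in\R^e$. Then $\zeta=\infty$ almost surely in each of the following cases.
\begin{enumerate}[(i)]
\item $\frac13<H<\frac12$.
\item $H=\frac13$, and the derivatives of $V$ of orders $2,3,4$ grow at most polynomially.
\item $\frac14<H<\frac13$, these derivatives are bounded, and $|V(y)|\le C\phi(|y|)$ for a gauge with
\begin{equation}\label{test}
\int_0^\infty\phi(r)^{2-\frac1H}\dd r=\infty.
\end{equation}
\end{enumerate}
Conversely, let $\frac14<H<\frac13$ and let $\phi$ be a gauge for which \eqref{test} fails. Then there is a smooth $V$ with bounded derivatives of all orders and $|V(y)|\le C\phi(|y|)$, and there is $y_0$, such that $\PP(\zeta<\infty)>0$.
\end{theorem*}

For instance, when $\frac14<H<\frac13$ the solution to
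\begin{equation}\label{example}
\mathrm{d}x_t=z_t\sd\bB^1_t+\cos x_t\sd\bB^2_t,\qquad \mathrm{d}z_t=\sin x_t\sd\bB^2_t
\end{equation}
explodes before time $Cz_0^{3-1/H}$, with probability tending to one as $z_0\to\infty$.

Our starting point is the work of Cass and Lim \cite{CL}, continued in \cite{CL2}. They show that the rough integral of an RDE solution differs from its Skorohod integral by two terms. The first is an integral against the variance of the driver and resembles the It\^o correction. The second is a two-dimensional integral against the covariance, and it vanishes for Brownian motion. Their proof writes the Cameron--Martin norm as a two-dimensional integral and compares suitably compensated Riemann sums. They work with bounded vector fields and do not consider explosion.

Their formula suggests the exponent in \eqref{test}, by the following formal computation. In \eqref{example}, over short times and for large $z$, the Malliavin derivative of $\sin x_t$ with respect to $B^2$ at time $s$ is close to $\cos x_t\cos x_s$. The two correction terms for $z$ then add up to half the squared Cameron--Martin norm of $\cos x$, whose main part is a positive multiple of
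\[
\iint|\cos x_t-\cos x_s|^2\,|t-s|^{2H-2}\dd s\dd t .
\]
The phase $x$ decorrelates in time $z^{-1/H}$, so this quantity grows at rate $z^{1/H-2}$. The correction is therefore superlinear precisely when $H<\frac13$.

The formula of \cite{CL} cannot be used directly for a proof, because it contains the Jacobian, for which we have no bound that is uniform far from the origin. We instead apply the conversion on each dyadic interval, conditionally on the past and with the coefficients frozen. One Gaussian integration by parts then removes all derivatives from the correction. As a result, halving an interval of length $h$ changes the conditional mean of a compensated Riemann sum by $O(h^{3H})$ to leading order, with a constant that involves only the first derivative of $V$. Summing over scales gives an upper bound on the speed of the solution. A Cameron--Martin estimate gives the matching lower bound for \eqref{example}.

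Several other ideas are borrowed. The splitting of dyadic differences into a martingale part and a conditional mean is from L\^e's stochastic sewing lemma \cite{Le}. Conditioning was used to integrate irregular functions against fractional Brownian motion by Matsuda and Perkowski \cite{MP}, and along solutions of elliptic equations by Matsuda and Mayorcas \cite{MM}. Hairer and Li \cite{HL} showed that oscillating integrands turn fractional noise into Brownian noise. Boedihardjo and Geng \cite{BG} used lower bounds on the conditional variance of $\int f(B^1)\dd B^2$ to study its tails. Oscillating coefficients were used by Li and Scheutzow \cite{LS} to construct Brownian equations without a global flow.

Section 2 collects the facts we need about rough paths and fractional Brownian motion. Section 3 contains the conditional conversion formula and the Cameron--Martin estimate. The upper bound on the speed is proved in Section 4, and the lower bound in Section 5. The main theorem is deduced in Section 6, and the Appendix gives the pathwise counterexample.

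\section{Preliminaries}

We fix $H\in(\frac14,\frac12)$ and $\alpha\in(\frac14,H\wedge\frac13)$. For a path $w$ and $I=[s,t]$ we write $w_I=w_{s,t}=w_t-w_s$. The norm of $L^p(\PP)$ is $\|\cdot\|_p$. The letters $C$ and $c$ denote positive constants that may change between occurrences. The phrase ``bounded derivatives'' refers to derivatives of order at least one.

\subsection{Rough paths and controlled paths}

For a geometric $\alpha$-H\"older rough path $\bX=(X,\bX^{(2)},\bX^{(3)})$, let $\|\bX\|_{\alpha;I}$ be its homogeneous H\"older norm on $I$. Translation by a $C^1$ path $\varphi$ is jointly continuous in $(\bX,\varphi)$ and satisfies
\begin{equation}\label{translate}
\|T_\varphi\bX\|_{\alpha;I}\le C\big(\|\bX\|_{\alpha;I}+|I|^{1-\alpha}\sup\nolimits_I|\dot\varphi|\big);
\end{equation}
see \cite[Section 9.4]{FV}.

A controlled path on $[0,1]$ is a triple $(w,w',w'')$ such that
\[
w_{s,t}-w'_sX_{s,t}-w''_s\bX^{(2)}_{s,t},\qquad w'_{s,t}-w''_sX_{s,t},\qquad w''_{s,t}
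\]
are bounded by constant multiples of $|t-s|^{3\alpha}$, $|t-s|^{2\alpha}$ and $|t-s|^\alpha$ respectively. Its norm is the sum of the three best constants and the three supremum norms. We write $w=\cO(\varepsilon)$ if this norm is at most $C\varepsilon(1+\|\bX\|_{\alpha;[0,1]})^m$, where $C$ and $m$ depend only on $\alpha$, the dimensions and the stated bounds on the coefficients. The following estimates are standard; see \cite{Gub}, \cite[Chapters 4 and 7]{FH}, and \cite[Corollary 10.15]{FV} for the last one.
\begin{enumerate}[(P1)]
\item We have $\cO(\varepsilon)\cO(\varepsilon')=\cO(\varepsilon\varepsilon')$ and $\int_0^\cdot\cO(\varepsilon)\sd\bX=\cO(\varepsilon)$. An $\varepsilon$-Lipschitz path starting at zero is $\cO(\varepsilon)$.
\item If $w=\cO(1)$, and $g(0)$ and the first three derivatives of $g$ are bounded, then $g(w)=\cO(1)$.
\item If $y$ solves an RDE with drift whose coefficients are bounded together with their first four derivatives, then $y-y_0=\cO(1)$.
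\end{enumerate}

\subsection{Rough differential equations}

For smooth $V$, equation \eqref{rde} is solved by cutting off $V$ outside large balls. The solutions agree until they leave the smaller ball, and
\[
\zeta=\lim_{k\to\infty}\tau_k,\qquad \tau_k=\inf\{t:|Y_t|\ge2^k\}.
\]
We will need one deterministic estimate for nearly constant coefficients.

\begin{lemma}\label{perturb}
Let $0<\varepsilon\le1$, and let $\mathrm{d}y=b(y)\dd t+\sigma(y)\sd\bX$ on $[0,1]$. Assume that $|\sigma|\le\nu$, $|b|\le\nu\varepsilon$ and $|\nabla^l\sigma|,|\nabla^lb|\le\nu\varepsilon$ for $1\le l\le4$. Then, with $\ell_r=y_0+\sigma(y_0)X_{0,r}$,
\[
y-\ell=\cO(\varepsilon),\qquad y-y_0-\int_0^\cdot b(y_r)\dd r-\int_0^\cdot\sigma(\ell_r)\sd\bX_r=\cO(\varepsilon^2).
\]
\end{lemma}

\begin{proof}
Put $g(w)=\varepsilon^{-1}(\sigma(y_0+w)-\sigma(y_0))$. Then $y-\ell=\int b(y)\dd r+\varepsilon\int g(y-y_0)\sd\bX$, which is $\cO(\varepsilon)$ by (P1)--(P3). It follows that
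\[
\sigma(y)-\sigma(\ell)=\varepsilon\int_0^1\nabla g\big(\ell-y_0+u(y-\ell)\big)(y-\ell)\dd u=\cO(\varepsilon^2),
\]
and we integrate this against $\bX$.
\end{proof}

\subsection{Fractional Brownian motion and its conditional laws}

On any compact interval, the lifts of the piecewise-linear interpolations $B^\pi$ converge to $\bB$ in the $\alpha$-H\"older rough path metric, in every $L^p$. Moreover, $\|\bB\|_{\alpha;[0,1]}$ has Gaussian tails \cite[Chapter 15]{FV}. In particular, integrals of one-forms that are bounded with bounded derivatives converge in every $L^p$ along these approximations.

We use the representation of Mandelbrot and Van Ness \cite{MVN},
\[
B_t=c_H\int_\R\big[(t-u)_+^{H-\frac12}-(-u)_+^{H-\frac12}\big]\dd W_u,
\]
with $W$ a two-sided Brownian motion. Let $\F_s$ be the completed $\sigma$-field generated by the increments of $W$ before time $s$. It is also generated by the increments of $B$ before time $s$; see \cite[Lemma 3.6]{Hairer}. We write $\E_s=\E[\,\cdot\mid\F_s]$, and $\E_I=\E_s$ if $I=[s,t]$. For $r>s$,
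\[
B_{s,r}=\bar B^s_r+\tilde B^s_r,\qquad \bar B^s_r=\E_sB_{s,r},\qquad\tilde B^s_r=c_H\int_s^r(r-u)^{H-\frac12}\dd W_u .
\]
The process $\tilde B^s$ is independent of $\F_s$, and its components have variance $c'_H(r-s)^{2H}$, where $c'_H=c_H^2/(2H)$. The process $\bar B^s$ is smooth for $r>s$, with derivative $c_H(H-\frac12)\int_{-\infty}^s(r-u)^{H-3/2}\dd W_u$. This derivative has $L^2$ norm $C(r-s)^{H-1}$, so $\bar B^s$ is absolutely continuous up to $r=s$.

For $I=[s,t]$ we define
\begin{equation}\label{defG}
\Xi^s_r=\partial_r\bar B^s_r+\frac{H\tilde B^s_r}{r-s},\qquad
G_I=1+|I|^{\alpha-H}\|\bB\|_{\alpha;I}+|I|^{-H}\int_I|\Xi^s_r|\dd r .
\end{equation}
For an event $F$ of positive probability, let $\PP_F=\PP(\,\cdot\mid F)$.

\begin{lemma}\label{Gmoments}
Let $K=[v+D,v+2D]$ with $D>0$, and put $\Theta_K=\sup_{r\in K}|\partial_r\bar B^v_r|$. Then $\|\Theta_K\|_q\le C\sqrt q\,D^{H-1}$ for $q\ge1$. Furthermore, there is $\gamma=\gamma(H,\alpha,d)$ such that
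\begin{equation}\label{Gbound}
\|G_I\|_{L^q(\PP_F)}\le\gamma\sqrt q\qquad\text{for all }q\ge1
\end{equation}
in each of the following cases:
\begin{enumerate}[(i)]
\item $F=\Omega$ and $I$ is arbitrary;
\item $F\in\F_v$, $I\subset K$, and $|I|^{1-H}\Theta_K\le1$ on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $\Theta_K$ follows from scaling and Fernique's theorem. Case (i) follows from scaling, the Gaussian tails of the rough path norm, and $\|\Xi^s_r\|_q\le C\sqrt q\,(r-s)^{H-1}$.

For (ii), define $\tilde G_I$ by replacing $\bB$ with $T_{-\bar B^v}\bB$ and $\Xi^s_r$ with $\Xi^s_r-\partial_r\bar B^v_r$ in \eqref{defG}. The first of these is the limit of the piecewise-linear lifts of $\tilde B^v$ on $I$. The second is a Wiener integral over $[v,r]$. Hence $\tilde G_I$ is independent of $\F_v$. By \eqref{translate},
\[
\tilde G_I\le C(G_I+|I|^{1-H}\Theta_K),\qquad G_I\le C(\tilde G_I+|I|^{1-H}\Theta_K).
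\]
The first inequality gives $\|\tilde G_I\|_q\le C\sqrt q$. By independence the same bound holds under $\PP_F$, and the second inequality gives \eqref{Gbound}.
\end{proof}

\section{A conditional conversion formula and the Cameron--Martin norm}

The first identity below is the conditional expectation of the Stratonovich--Skorohod formula for a function of the driver; compare \cite{HJT,CL}. The second is the form we will use, since it contains no derivative of the integrand.

\begin{proposition}\label{conversion}
Let $g:\R^d\to\R^{e\times d}$ be a smooth $\F_s$-measurable random function. Assume that $g$ and each of its derivatives are bounded by deterministic constants. Put $v(r)=c'_H(r-s)^{2H}$ and $\operatorname{div}g=\sum_i\partial_ig_i$, where $g_i$ is the $i$-th column. Then
\begin{align*}
\E_s\int_s^tg(B_{s,r})\sd\bB_r
&=\int_s^t\E_s[g(B_{s,r})]\dd\bar B^s_r+\frac12\int_s^t\E_s[\operatorname{div}g(B_{s,r})]\dd v(r)\\
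&=\E_s\int_s^tg(B_{s,r})\,\Xi^s_r\dd r .
\end{align*}
\end{proposition}

\begin{proof}
Let $\Gamma(\cdot,a)$ be the convolution of $g$ with the centered Gaussian law of covariance $a\,\mathrm{Id}$. As $\partial_a\Gamma=\frac12\Delta\Gamma$, both $\Gamma$ and $\operatorname{div}\Gamma$ are Lipschitz on $\R^d\times[0,\infty)$. Let $\pi$ be a uniform partition of $[s,t]$ with mesh $\delta$. Write $\bar B^\pi$ and $\tilde B^\pi$ for the interpolations of $\bar B^s$ and $\tilde B^s$, and $v^\pi(r)$ for the variance of a component of $\tilde B^\pi_r$. Gaussian integration by parts gives
\begin{equation}\label{PL}
\E_s\int_s^tg(B^\pi_{s,r})\dd B^\pi_r=\int_s^t\Gamma(\bar B^\pi,v^\pi)\dd\bar B^\pi+\frac12\int_s^t\operatorname{div}\Gamma(\bar B^\pi,v^\pi)\dd v^\pi .
\end{equation}
At the point $t_i+\lambda\delta$ of the $i$-th cell, $v^\pi$ equals the linear interpolation of $v$ minus $\lambda(1-\lambda)w_i$. Here $w_i$ is the variance of a component of the increment of $\tilde B^s$ over the cell, so $w_i\le\delta^{2H}$. Therefore $(\bar B^\pi,v^\pi)$ converges uniformly to $(\bar B^s,v)$ and is bounded in $\frac1{2H}$-variation. Since $\frac1{2H}<2$, continuity of the Young integral lets us pass to the limit on the right side of \eqref{PL}. The left side converges in $L^1$, and the first identity follows.

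The second identity follows from $v(r)\,\E_s[\operatorname{div}g(B_{s,r})]=\E_s[g(B_{s,r})\tilde B^s_r]$ and $v'(r)/(2v(r))=H/(r-s)$.
\end{proof}

For $H<\frac12$, the two-dimensional integral that represents the Cameron--Martin norm has a positive integrand once the diagonal is subtracted. For compactly supported step functions $f$,
\begin{equation}\label{CM}
\E\Big(\int_\R f\dd B^i\Big)^2=\frac{H(1-2H)}2\iint_{\R^2}|f_r-f_u|^2\,|r-u|^{2H-2}\dd r\dd u .
\end{equation}
This well-known identity is a direct computation for the indicator of an interval, and it extends by polarization.

\begin{lemma}\label{oscillatory}
Let $d\ge2$ and $a_0>0$. Let $x_0$ and $a$ be $\F_0$-measurable, with $a$ bounded, and put $\theta_r=x_0+aB^1_r$. There is $c=c(H,a_0)>0$ such that, on $\{a\ge a_0\}$ and for $0<L<t$, $t\ge4$,
\begin{align}
\Big|\E_0\int_L^t\sin\theta_r\sd\bB^2_r\Big|&\le e^{-cL^{2H}}\int_0^t|\partial_r\bar B^0_r|\dd r,\label{first}\\
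\E_0\Big(\int_0^t\cos\theta_r\sd\bB^2_r\Big)^2&\ge ct.\label{second}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{first}, apply the first identity of Proposition \ref{conversion} on $[0,t]$ and on $[0,L]$. The divergence term vanishes, and $|\E_0\sin\theta_r|\le\exp(-a^2c'_Hr^{2H}/2)$.

For \eqref{second}, the piecewise-linear approximation of the integral is $\int f^\pi\dd B^2$. Here $f^\pi$ is a step function supported in $[0,t]$, which converges uniformly to $\cos\theta$ there and is measurable with respect to $\mathcal G=\F_0\vee\sigma(W^1)$. For a deterministic step function $f$, the conditional variance of $\int f\dd B^2$ given $\mathcal G$ is the infimum of $\E(\int(f+g)\dd B^2)^2$ over step functions $g$ supported in $(-\infty,0]$. By \eqref{CM}, it is at least the part of the double integral over $[0,t]^2$. Fatou's lemma thus bounds the left side of \eqref{second} from below by
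\[
\frac{H(1-2H)}2\iint_{[0,t]^2}\E_0|\cos\theta_r-\cos\theta_u|^2\,|r-u|^{2H-2}\dd r\dd u .
\]
If $r\ge u+1$, then given $\F_u$ the variable $\theta_r$ is Gaussian, with some mean $\mu$ and with variance $w\ge a_0^2c'_H$. Consequently
\[
\E_u|\cos\theta_r-\cos\theta_u|^2\ge\operatorname{Var}(\cos\theta_r\mid\F_u)=\tfrac12(1-e^{-w})(1-e^{-w}\cos2\mu)\ge c .
\]
It remains to integrate over $0\le u\le t-2$ and $1\le r-u\le2$.
\end{proof}

\section{Compensated Riemann sums and the speed of the solution}

In this section $b$ and $\sigma$ are smooth and compactly supported, and $y$ solves
\[
\mathrm{d}y_t=b(y_t)\dd t+\sigma(y_t)\sd\bB_t
\]
from a deterministic point. We assume that, for some $\nu\ge1$ and some integer $n\ge0$,
\begin{equation}\label{Hn}
|b|,|\sigma|\le\nu,\qquad|\nabla^lb|,|\nabla^l\sigma|\le\nu\,2^{nH(l-1)}\quad(1\le l\le4).
\end{equation}
Constants may depend on $H,\alpha,d,e,\nu$ and on moment exponents, but not otherwise on $b$, $\sigma$, $y_0$ or $n$. The higher derivatives will enter only through
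\begin{equation}\label{Lambda}
\Lambda_n=\sum_{j=0}^n2^{j(1-3H)}\asymp
\begin{cases}1,&H>\frac13,\\ n+1,&H=\frac13,\\ 2^{n(1-3H)},&H<\frac13.\end{cases}
\end{equation}

\subsection{The dyadic decomposition}

Let $\D_j$ be the set of dyadic intervals in $[0,\infty)$ of length $h_j=2^{-j}$, $j\ge0$, and let $\D_j(I)$ be the set of those contained in $I$. The left and right halves of $I$ are $I'$ and $I''$. For $I=[s,t]$, put $\ell^s_r=y_s+\sigma(y_s)B_{s,r}$ and
\[
R_I=y_I-\sigma(y_s)B_I,\qquad Q_I=\E_s\int_I\big(\sigma(\ell^s_r)-\sigma(y_s)\big)\sd\bB_r,\qquad A_I=\sigma(y_s)B_I+Q_I .
\]
The sums of the $A_I$ are our compensated Riemann sums. For $I\in\D_j$ we define
\[
\delta_I=A_{I'}+A_{I''}-A_I\quad\text{if }j<n,\qquad \delta_I=y_I-\int_Ib(y_r)\dd r-A_I\quad\text{if }j=n.
\]
Telescoping gives, for $I\in\D_j$ with $j\le n$,
\begin{equation}\label{decomp}
R_I=\int_Ib(y_r)\dd r+Q_I+M_I+\sum_{i=j}^n\sum_{J\in\D_i(I)}\E_J\delta_J,\qquad
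M_I=\sum_{i=j}^n\sum_{J\in\D_i(I)}(\delta_J-\E_J\delta_J).
\end{equation}
For each $i$, the inner sum in $M_I$ is a sum of martingale differences.

\begin{lemma}\label{local}
Let $I\in\D_j$, $h=h_j$ and $\bar G=G_{I'}+G_{I''}$. Then $|Q_I|\le Ch^{2H}\E_IG_I^2$. If $j<n$, then
\begin{align}
|\delta_I|&\le Ch^H\bar G^2(h^H+|R_{I'}|)+|Q_I|+|Q_{I'}|+|Q_{I''}|,\label{loc1}\\
|\E_I\delta_I|&\le Ch^H\,\E_I\big[\bar G^3(h^{2H}+|R_{I'}|)\big].\label{loc2}
\end{align}
Moreover, there is a constant $m$ such that
\begin{equation}\label{loc3}
|R_I|\le Ch^{2H}G_I^m\quad\text{if }j\ge n,\qquad|\E_I\delta_I|\le Ch^{3H}\E_IG_I^m\quad\text{if }j=n.
\end{equation}
\end{lemma}

\begin{proof}
Write $I=[s,t]$ and let $u$ be its midpoint. The bound on $Q_I$ follows from the second identity of Proposition \ref{conversion}, since $|\sigma(\ell^s_r)-\sigma(y_s)|\le Ch^HG_I$ on $I$. For $j<n$,
\[
\delta_I=(\sigma(y_u)-\sigma(y_s))B_{I''}+Q_{I'}+Q_{I''}-Q_I,\qquad|\sigma(y_u)-\sigma(y_s)|\le C(h^H\bar G+|R_{I'}|),
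\]
which gives \eqref{loc1}. Next, $\E_sA_I=\E_s\int_I\sigma(\ell^s)\sd\bB$, and the analogous identity holds for each half of $I$. By the tower property and Proposition \ref{conversion} at time $u$,
\[
\E_s\delta_I=\E_s\int_u^t\big(\sigma(\ell^u_r)-\sigma(\ell^s_r)\big)\sd\bB_r=\E_s\int_u^t\big(\sigma(\ell^u_r)-\sigma(\ell^s_r)\big)\Xi^u_r\dd r .
\]
Here $\ell^u_r-\ell^s_r=R_{I'}+(\sigma(y_u)-\sigma(y_s))B_{u,r}$ is bounded by $C\bar G^2(h^{2H}+|R_{I'}|)$. The Lipschitz bound on $\sigma$ now gives \eqref{loc2}.

For $j\ge n$, put $\varepsilon=h^H$. The path $r\mapsto\varepsilon^{-1}y_{s+hr}$ solves an RDE on $[0,1]$ with coefficients $h\varepsilon^{-1}b(\varepsilon\,\cdot)$ and $\sigma(\varepsilon\,\cdot)$, driven by a rough path of norm at most $G_I$. Since $h\le\varepsilon^2$ and $\varepsilon2^{nH}\le1$, Lemma \ref{perturb} applies. It yields the bound on $R_I$, and also
\[
\Big|y_I-\int_Ib(y_r)\dd r-\int_I\sigma(\ell^s_r)\sd\bB_r\Big|\le Ch^{3H}G_I^m .
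\]
Taking $\E_s$ completes the proof of \eqref{loc3}.
\end{proof}

\subsection{Moment bounds}

\begin{proposition}\label{moments}
Let $I_0=[s_0,t_0]\in\D_{j_0}$ with $j_0\le n$, and let $F\in\F_{s_0}$ have positive probability. Assume that \eqref{Gbound} holds for all dyadic $I\subset I_0$. Then for $p\ge2$ and $I\in\D_j(I_0)$, $j_0\le j\le n$, with norms taken in $L^p(\PP_F)$,
\[
\|R_I\|\le C(h_j^{2H}+\Lambda_nh_j),\qquad\|\delta_I\|\le C(h_j^{2H}+\Lambda_nh_j^{1+H}),\qquad\|\E_I\delta_I\|\le C(h_j^{3H}+\Lambda_nh_j^{1+H}).
\]
The constant does not depend on $I_0$ or $F$.
\end{proposition}

\begin{proof}
For $s\ge s_0$, the operator $\E_s$ is also the conditional expectation under $\PP_F$. Put
\[
a_j(p)=\max_{I\in\D_j(I_0)}\|R_I\|_{L^p(\PP_F)}\quad(j_0\le j\le n),\qquad a_{n+1}(p)=0.
\]
Suppose that $\frac1p=\frac1{p'}+\frac1q$. Lemma \ref{local}, H\"older's inequality and \eqref{Gbound} give, for $J\in\D_i(I_0)$ and $i\le n$,
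\begin{equation}\label{deltas}
\|\delta_J\|\le C\big(h_i^{2H}+q^{3/2}h_i^Ha_{i+1}(p')\big),\qquad
\|\E_J\delta_J\|\le C\big(h_i^{3H}+q^{3/2}h_i^Ha_{i+1}(p')\big).
\end{equation}
For $i=n$ we have used $\delta_J=R_J-\int_Jb(y_r)\dd r-Q_J$.

We insert these bounds into \eqref{decomp}. By Burkholder's inequality, level $i$ contributes at most $C(h_j/h_i)^{1/2}\max_J\|\delta_J\|$ to $\|M_I\|$. The conditional means are estimated by the triangle inequality. Since $2H>\frac12$,
\[
\sum_{i\ge j}(h_j/h_i)^{1/2}h_i^{2H}\le Ch_j^{2H},\qquad\text{while}\qquad\sum_{i=j}^n(h_j/h_i)h_i^{3H}\le\Lambda_nh_j .
\]
We obtain
\begin{equation}\label{recursion}
a_j(p)\le C\Big(h_j^{2H}+\Lambda_nh_j+q^{3/2}h_j\sum_{i=j+1}^nh_i^{H-1}a_i(p')\Big),
\end{equation}
where $C$ is independent of $q$ and uniform for $p$ in bounded subsets of $[2,\infty)$.

The right side involves a higher moment, but only at finer scales. We therefore let the exponent depend on the scale. Put
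\[
\frac1{p_j}=\frac1{2p}\Big(1+\frac1{j+1}\Big),\qquad q_j=2p(j+1)(j+2),\qquad S_j=\sum_{i=j}^nh_i^{H-1}a_i(p_i).
\]
The $p_j$ increase within $[p,2p]$, and $\frac1{p_j}=\frac1{p_{j+1}}+\frac1{q_j}$. Multiplying \eqref{recursion} by $h_j^{H-1}$ gives
\[
S_j\le\big(1+Cq_j^{3/2}h_j^H\big)S_{j+1}+C\big(h_j^{3H-1}+\Lambda_nh_j^H\big),\qquad S_{n+1}=0.
\]
Because $\sum_jq_j^{3/2}h_j^H<\infty$, iteration yields $S_{j_0}\le C\Lambda_n$. Thus $\sum_ih_i^{H-1}a_i(p)\le C\Lambda_n$ for every $p\ge2$. Using this for the exponent $2p$, and taking $p'=q=2p$ in \eqref{recursion}, proves the bound on $R_I$. The other two bounds then follow from \eqref{deltas}.
\end{proof}

Taking $F=\Omega$, and using \eqref{loc3} at levels finer than $n$, we get $\|y_J\|_p\le C(|J|^H+\Lambda_n|J|)$ for every dyadic interval $J$. The oscillation of $y$ on $I\in\D_j$ is at most $2\sum_{i\ge j}\max_{J\in\D_i(I)}|y_J|$. Hence, for $p\ge4$,
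\begin{equation}\label{osc}
\|\operatorname{osc}_Iy\|_p\le C\sum_{i\ge j}2^{(i-j)/p}(h_i^H+\Lambda_nh_i)\le C(h_j^H+\Lambda_nh_j).
\end{equation}

\subsection{An upper bound on the speed}

The constant in \eqref{osc} depends on $p$, which is too crude for the borderline cases of the main theorem. However, the term $\Lambda_nh_j$ comes from a large number of very short intervals, so we can apply a law of large numbers to it.

\begin{proposition}\label{speed}
There is a constant $C_0$ with the following property. If $\Lambda_n\le\Lambda\le2^{n/3}$ and $T\in\mathbb N$, then
\[
\PP\big(|y_{s,t}|\le1+C_0\Lambda(t-s)\text{ for all }0\le s<t\le T\big)\ge1-CT\Lambda^{-2}.
\]
\end{proposition}

\begin{proof}
We may assume that $\Lambda$ is large. Choose $N$ with $2^N\le\Lambda<2^{N+1}$, so that $3N\le n$. Put $D=h_{2N}$, and for $K\in\D_{2N}$ let
\[
\xi_K=\sum_{i=3N}^n\sum_{J\in\D_i(K)}|\E_J\delta_J| .
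\]
Proposition \ref{moments} with $F=\Omega$ gives $\|\xi_K\|_p\le C\Lambda D$.

Write $K=[v+D,v+2D]$, and let $\Omega_K=\{h_{3N}^{1-H}\Theta_K\le1\}\in\F_v$. Lemma \ref{Gmoments} shows that $\PP(\Omega_K^c)$ decays faster than any power of $\Lambda$. It also shows that Proposition \ref{moments} applies to every $I_0\in\D_{3N}(K)$ and every $F\in\F_v$ of positive probability contained in $\Omega_K$. Using that proposition with $p=2$, we find $\E[\xi_K\mid F]\le C_1\Lambda D$ for a fixed constant $C_1$. Since $F$ is arbitrary,
\[
\bar\xi_K:=\E_v\xi_K\le C_1\Lambda D\quad\text{on }\Omega_K .
\]

Now let $I\in\D_j$ with $N\le j\le2N$. We have
\[
\sum_{K\in\D_{2N}(I)}\xi_K\le C_1\Lambda|I|+\sum_K\mathbf 1_{\Omega_K^c}\bar\xi_K+\sum_K(\xi_K-\bar\xi_K).
\]
The first sum on the right has $L^p$ norm at most $C\Lambda^{-1}$, by H\"older's inequality. The second splits, according to the parity of the position of $K$, into two sums of martingale differences. Its $L^p$ norm is therefore at most $C\Lambda D(|I|/D)^{1/2}\le C\Lambda^{-1/2}$.

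The other contributions to $y_I$ in \eqref{decomp} are small. Indeed, Proposition \ref{moments} with $F=\Omega$ and Burkholder's inequality give
\[
\|B_I\|_p+|I|+\|Q_I\|_p+\|M_I\|_p\le C(h_j^H+\Lambda h_j^{1+H})\le C\Lambda^{-1/4}.
\]
Also, $\Lambda_{3N}\le C\Lambda^{3/4}$ because $1-3H<\frac14$, so
\[
\sum_{i=j}^{3N-1}\sum_{J\in\D_i(I)}\|\E_J\delta_J\|_p\le Ch_j(\Lambda_{3N}+\Lambda h_j^H)\le C\Lambda^{-1/4}.
\]
Altogether, $\|(|y_I|-C_1\Lambda|I|)_+\|_p\le C\Lambda^{-1/4}$ for every $p$, with $C_1$ independent of $p$. By \eqref{osc}, we also have $\|\operatorname{osc}_Ky\|_p\le C\Lambda^{-1/4}$ for $K\in\D_{2N}$.

There are at most $2T\Lambda^2$ dyadic intervals in $[0,T]$ with levels between $N$ and $2N$. Take $p=32$. Outside an event of probability $CT\Lambda^{-2}$, all these intervals satisfy $|y_I|\le C_1\Lambda|I|+\Lambda^{-1/8}$, and those of level $2N$ satisfy $\operatorname{osc}_Ky\le\Lambda^{-1/8}$. Any $[s,t]\subset[0,T]$ splits into at most two pieces lying in intervals of level $2N$, at most $2N$ dyadic intervals with levels in $(N,2N]$, and at most $2^N(t-s)$ intervals of level $N$. Thus
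\[
|y_{s,t}|\le(2N+2)\Lambda^{-1/8}+(C_1+1)\Lambda(t-s),
\]
and the first term is at most $1$ for large $\Lambda$.
\end{proof}

\section{The correction term as a superlinear drift}

In this section $\frac14<H<\frac13$, and $\phi$ is a gauge with $\int_0^\infty\phi^{2-1/H}<\infty$. Let $\psi:\R\to\R$ be smooth, with bounded derivatives of all orders, and such that
\begin{equation}\label{psi}
|\psi(z)|\le C\phi(|z|)\quad(z\in\R),\qquad\psi(z)\ge c\phi(z)\quad(z\ge1).
\end{equation}
Such a function is obtained by convolving the Lipschitz function $\phi(1+|\cdot|)$ with a smooth probability density supported in $[-1,1]$. When $\phi(r)=1+r$ we may simply take $\psi(z)=z$. We consider
\begin{equation}\label{general}
\mathrm{d}x_t=\psi(z_t)\sd\bB^1_t+\cos x_t\sd\bB^2_t,\qquad\mathrm{d}z_t=\sin x_t\sd\bB^2_t .
\end{equation}

Fix a large number $Z$ and put $\rho=\phi(Z)$. Concavity and the inequality $Z\rho^{2-1/H}\le\int_0^\infty\phi^{2-1/H}$ give
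\begin{equation}\label{rhoZ}
cZ^{1/2}\le\rho\le CZ .
\end{equation}
Let $\chi$ be a smooth function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\psi_Z(z)=\chi(z/(2Z))\psi(z)$. Then $|\psi_Z|\le C\rho$ everywhere, $\psi_Z\ge c\rho$ on $[Z/4,2Z]$, and the derivatives of $\psi_Z$ are bounded uniformly in $Z$.

\begin{proposition}\label{doubling}
Let $(x,z)$ solve \eqref{general} with $\psi_Z$ in place of $\psi$, from any deterministic point. For large $Z$, the following holds with probability at least $1-C/Z$. Whenever $t\le1$ and $Z\le z_t<2Z$, the process $z$ reaches $2Z$ during $[t,t+CZ\rho^{2-1/H}]$, and it stays above $Z/4$ from time $t$ until then.
\end{proposition}

\begin{proof}
\emph{Step 1: expansion on a block.} Let $\varepsilon=1/\rho$ and $\tau=\rho^{-1/H}$. Let $4\le L\le M$ be numbers to be chosen below. Fix $v\ge0$, and measure time from $v$ in units of $\tau$. In these units the equation reads
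\[
\mathrm{d}x=\varepsilon\psi_Z(z)\sd\boldsymbol\beta^1+\varepsilon\cos x\sd\boldsymbol\beta^2,\qquad\mathrm{d}z=\varepsilon\sin x\sd\boldsymbol\beta^2,
\]
where $\beta_r=\rho B_{v,v+\tau r}$ is again a fractional Brownian motion. Put
\[
a=\varepsilon\psi_Z(z_v),\qquad\theta_r=x_v+a\beta^1_r,\qquad U_r=\int_0^r\cos\theta\sd\boldsymbol\beta^2 .
\]
We apply (P1)--(P3) on $[0,2M]$, reparametrized by $[0,1]$, together with Taylor's formula with integral remainder. First, $z-z_v=\cO(\varepsilon)$, and so $\psi_Z(z)-\psi_Z(z_v)=\cO(\varepsilon)$. The identity
\[
x-\theta=\varepsilon\int_0^\cdot\big(\psi_Z(z)-\psi_Z(z_v)\big)\sd\boldsymbol\beta^1+\varepsilon\int_0^\cdot\cos x\sd\boldsymbol\beta^2
\]
gives $x-\theta=\cO(\varepsilon)$, and then $x-\theta=\varepsilon U+\cO(\varepsilon^2)$. Therefore $\sin x=\sin\theta+\varepsilon U\cos\theta+\cO(\varepsilon^2)$. Since the rough path is geometric, $\int_0^rU\cos\theta\sd\boldsymbol\beta^2=\frac12U_r^2$. We arrive at
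\begin{equation}\label{expansion}
z_{v+\tau r}-z_v=\varepsilon\int_0^r\sin\theta\sd\boldsymbol\beta^2+\frac{\varepsilon^2}2U_r^2+\mathcal E_r,\qquad\mathcal E=\cO(\varepsilon^3).
\end{equation}
The norm of the reparametrized driver has the law of $(2M)^H\|\bB\|_{\alpha;[0,1]}$, and the same reasoning applies on $[0,L]$. Hence there is an integer $m\ge1$ such that, for every $p$,
\[
\Big\|\sup_{r\le2M}|z_{v+\tau r}-z_v|\Big\|_p\le C\varepsilon M^m,\qquad\Big\|\sup_{r\le2M}|\mathcal E_r|\Big\|_p\le C\varepsilon^3M^m,\qquad\|U_L^2\|_p\le CL^m .
\]
We now choose $M=\rho^{1/(4m)}$ and $L=M^{1/(m+1)}$.

\emph{Step 2: the conditional mean.} For $i\ge0$, set
\[
v_i=iM\tau,\qquad t_i=v_i+L\tau,\qquad\Delta_i=z_{t_i,t_{i+1}},\qquad\iota_i=\mathbf 1_{\{Z/4\le z_{v_i}\le2Z\}} .
\]
Take $v=v_i$ in \eqref{expansion}, and subtract the value at $r=L$ from the value at $r=L+M$. On $\{\iota_i=1\}$ we have $a\ge c$, so Lemma \ref{oscillatory} applies to $\beta$. By \eqref{second}, the term $\frac12\varepsilon^2U_{L+M}^2$ has conditional mean at least $\mu:=c_1\varepsilon^2M$, for a constant $c_1>0$. Estimating the remaining terms by \eqref{first} and Step 1, we obtain
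\begin{equation}\label{drift}
\iota_i\big(\E_{v_i}\Delta_i-\mu\big)\ge-e_i,\qquad
\|e_i\|_p\le C\big(\varepsilon M^He^{-cL^{2H}}+\varepsilon^2L^m+\varepsilon^3M^m\big)\le\frac{C\mu}L,
\end{equation}
with $e_i\ge0$. Step 1 also shows that the oscillation of $z$ on $[v_i,v_{i+2}]$ has $L^p$ norm at most $C\rho^{-3/4}$. The same bound holds for $\Delta_i$, because $t_{i+1}\le v_{i+2}$.

\emph{Step 3: summation.} Put $n_*=\lceil2Z/\mu\rceil\le CZ\rho^2$. The variables $\iota_i(\Delta_i-\E_{v_i}\Delta_i)$ are martingale differences along even $i$, and also along odd $i$. By Burkholder's inequality, \eqref{drift} and \eqref{rhoZ}, for every $i_0$,
\[
\Big\|\max_{n\le n_*}\Big(\sum_{i=i_0}^{i_0+n-1}\iota_i(\mu-\Delta_i)\Big)_+\Big\|_p\le C\Big(\rho^{-3/4}n_*^{1/2}+\frac{n_*\mu}L\Big)\le C\Big(Z^{3/4}+\frac ZL\Big).
\]
By \eqref{rhoZ}, $L$ is at least a constant times a positive power of $Z$. Only $O(Z^4)$ indices satisfy $v_i\le2+n_*M\tau$. We take $p$ large and use a union bound. With probability at least $1-C/Z$, the oscillation of $z$ on $[v_i,v_{i+2}]$ is at most $1$ for all these indices, and
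\begin{equation}\label{sums}
\sum_{i=i_0}^{i_0+n-1}\iota_i(\Delta_i-\mu)\ge-\frac Z4\qquad\text{whenever }v_{i_0}\le2\text{ and }n\le n_* .
\end{equation}

On this event, let $t$ be as in the statement and let $i_0$ be the first index with $v_{i_0}\ge t$. Then $z\ge Z-1$ on $[t,t_{i_0}]$. We claim that, for $n\le n_*$, if $z<2Z$ on $[t,t_{i_0+n}]$ then
\[
z_{t_{i_0+n}}\ge\tfrac34Z-1+n\mu .
\]
Indeed, the claim for smaller $n$ and the oscillation bound give $\iota_i=1$ for $i_0\le i<i_0+n$, so it follows from \eqref{sums} by induction. For $n=n_*$ the right side exceeds $2Z$. Hence $z$ reaches $2Z$ by time
\[
t_{i_0+n_*}\le t+(n_*+2)M\tau\le t+CZ\rho^{2-1/H},
\]
and until then it stays above $\frac34Z-2\ge Z/4$.
\end{proof}

\begin{corollary}\label{explosion}
For all $x_0$ and all sufficiently large $z_0$, the explosion time of \eqref{general} satisfies
\[
\PP\Big(\zeta\le C\int_{z_0/2}^\infty\phi(r)^{2-\frac1H}\dd r\Big)\ge1-\frac C{z_0}.
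\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{doubling} with $Z_k=2^kz_0$, $k\ge0$, always starting from $(x_0,z_0)$. Its conclusions hold for all $k$ with probability at least $1-C/z_0$. The sum of the time bounds is
\[
C\sum_{k\ge0}Z_k\,\phi(Z_k)^{2-1/H}\le2C\int_{z_0/2}^\infty\phi(r)^{2-1/H}\dd r,
\]
which is less than $1$ for large $z_0$. The solution to \eqref{general} agrees with the $k$-th truncated solution as long as $|z|\le2Z_k$. By induction on $k$, it keeps $z>0$ and reaches every level $Z_k$ within the stated time.
\end{proof}

\section{Explosion criterion}

We can now prove the theorem stated in the introduction.

\begin{theorem}\label{main}
Let $V$ be smooth and globally Lipschitz, and let $y_0\in\R^e$. The solution to \eqref{rde} is almost surely global if one of the following holds:
\begin{enumerate}[(i)]
\item $\frac13<H<\frac12$;
\item $H=\frac13$, and $\nabla^2V,\nabla^3V,\nabla^4V$ have polynomial growth;
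\item $\frac14<H<\frac13$, these derivatives are bounded, and $|V(y)|\le C\phi(|y|)$ for a gauge $\phi$ satisfying \eqref{test}.
\end{enumerate}
If $\frac14<H<\frac13$ and the gauge $\phi$ does not satisfy \eqref{test}, then the vector fields of \eqref{general} have bounded derivatives of all orders and satisfy $|V(y)|\le C\phi(|y|)$, and the solution explodes with positive probability for large $z_0$.
\end{theorem}

\begin{proof}
The last statement is Corollary \ref{explosion}. For the others, let $V^{(k)}(y)=\chi(2^{-k-1}|y|)V(y)$, with $\chi$ as in Section 5. Let $Y^{(k)}$ be the corresponding solution from $y_0$, which agrees with $Y$ up to $\tau_{k+1}$. Since $V$ has linear growth, the fields $V^{(k)}$ are Lipschitz uniformly in $k$. For a number $\rho_k\in[1,2^{k-1}]$, the process $y=Y^{(k)}/\rho_k$ solves the equation with coefficients
\[
(b,\sigma)=\rho_k^{-1}V^{(k)}(\rho_k\,\cdot).
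\]
For large $k$ we choose $\rho_k$, $n_k$ and $\lambda_k$ such that \eqref{Hn} holds with $n=n_k$ and with $\nu$ independent of $k$, and such that $\Lambda_{n_k}\le\lambda_k\le2^{n_k/3}$.

In case (i), take $\rho_k=2^{k-1}$, $\lambda_k=k$, and $n_k$ sufficiently large. This is possible because the coefficients have compact support and $\sup_n\Lambda_n<\infty$.

In case (ii), take $\rho_k=2^{k-1}$. The derivatives of $(b,\sigma)$ of orders $2,3,4$ are bounded by a fixed power of $2^k$. We can therefore take $n_k=mk$ for a fixed large integer $m$, and $\lambda_k=n_k+1$.

In case (iii), take
\[
\rho_k=2^{k-1}\wedge\big(\phi(2^k)\vee2^{kH/(1-2H)}\big),\qquad n_k=\lceil H^{-1}\log_2\rho_k\rceil,\qquad\lambda_k=\Lambda_{n_k}\asymp\rho_k^{1/H-3}.
\]
Here $|V^{(k)}|\le C\rho_k$ by concavity of $\phi$, and the first four derivatives of $V^{(k)}$ are bounded uniformly in $k$. This gives \eqref{Hn}. Also, $\lambda_k\le2^{n_k/3}$ for large $k$, because $1-3H<\frac14$.

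In all three cases,
\begin{equation}\label{twosums}
\sum_k\lambda_k^{-2}<\infty,\qquad\sum_k\frac{2^k}{\rho_k\lambda_k}=\infty .
\end{equation}
This is immediate in (i) and (ii). In (iii), $\lambda_k$ grows at least geometrically. The terms of the second series are at least $c\min\{1,2^k\phi(2^k)^{2-1/H}\}$, so it diverges by \eqref{test}.

Fix $T\in\mathbb N$. By Proposition \ref{speed} and the Borel--Cantelli lemma, almost surely on $\{\zeta\le T\}$ we have, for all large $k$,
\[
2^k\le|Y_{\tau_k,\tau_{k+1}}|\le\rho_k+C_0\rho_k\lambda_k(\tau_{k+1}-\tau_k).
\]
As $\rho_k\le2^{k-1}$, it follows that $\tau_{k+1}-\tau_k\ge2^{k-1}/(C_0\rho_k\lambda_k)$. By \eqref{twosums}, this contradicts $\zeta\le T$. Hence $\PP(\zeta\le T)=0$.
\end{proof}

\subsection{Application of the criterion to vector fields of power growth}

\begin{corollary}
Let $H\in(\frac14,\frac12)$ and $\kappa\in[0,1]$. The following are equivalent.
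\begin{enumerate}[(i)]
\item In all dimensions, for every smooth $V$ with bounded derivatives of all orders and $|V(y)|\le C(1+|y|)^\kappa$, and for every $y_0$, the solution to \eqref{rde} is almost surely global.
\item $\kappa\le\dfrac H{1-2H}$.
\end{enumerate}
In particular, bounded derivatives alone exclude explosion if and only if $H\ge\frac13$.
\end{corollary}

\begin{proof}
If $H\ge\frac13$, both statements hold for every $\kappa\le1$. If $H<\frac13$, apply Theorem \ref{main} with $\phi(r)=(1+r)^\kappa$.
\end{proof}

The assertion about \eqref{example} in the introduction is Corollary \ref{explosion} with $\phi(r)=1+r$ and $\psi(z)=z$.

\begin{remark}
The null set in Theorem \ref{main} may depend on $y_0$, and we do not prove the existence of a global flow. We also leave open whether the growth assumption on the higher derivatives can be dropped when $H=\frac13$.
\end{remark}

\appendix
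\section{Failure of the pathwise statement}

The following example, in the spirit of those of Davie \cite{Davie}, shows that parts (i) and (ii) of Theorem \ref{main} do not follow from the rough path regularity of $\bB$.

\begin{proposition}\label{pathwise}
For every $\eta\in(\frac13,\frac12)$ there are a geometric $\eta$-H\"older rough path $\bX$ on $[0,1]$ and an initial point for which the solution to \eqref{example}, driven by $\bX$, explodes at time $1$.
\end{proposition}

\begin{proof}
It suffices to construct a weakly geometric rough path, since such a path is geometric for every smaller exponent. For $u\ge1$ put $x(u)=\sin u$, and define $X^1$, $X^2$ and $z$ by
\[
\dot X^2=u^{-1/2}\sin3u,\qquad\dot z=\sin x\,\dot X^2,\qquad\dot X^1=\frac{\cos u-\cos x\,\dot X^2}z .
\]
The periodic function $\sin(\sin u)\sin3u$ has mean $J_3(1)>0$, where $J_3$ is the Bessel function. Hence, if $z(1)$ is large, we have $z(u)\asymp u^{1/2}$ and $|\dot z|\le u^{-1/2}$. By construction, $(x,z)$ solves \eqref{example} driven by $X$.

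Suppose that $P$ is continuous and periodic with mean zero, and that $|f(u)|\le Cu^{-\lambda}$ and $|f'(u)|\le Cu^{-\lambda-1}$ for some $\lambda>0$. Integration by parts gives $|\int_u^{u'}fP|\le Cu^{-\lambda}$ for all $u'>u$. This shows that $|X_{u,u'}|\le Cu^{-1/2}$, and that
\[
X^2(u)=X^2(\infty)-\tfrac13u^{-1/2}\cos3u+O(u^{-3/2}).
\]
The functions $\cos3u\cos u$ and $\cos3u\cos(\sin u)\sin3u$ have mean zero. The same estimate therefore gives $|\int_u^{u'}(X^2-X^2(\infty))\dd X^1|\le Cu^{-1}$. Together with $|\dot X|\le Cu^{-1/2}$, these bounds show that the step-two signature of $X$ over $[u,u']$ has homogeneous norm at most $Cu^{-1/2}\min\{1,u'-u\}$.

Now reparametrize by $t=1-u^{1-1/(2\eta)}\in[0,1)$. Then $t'-t\ge cu^{-1/(2\eta)}\min\{1,u'-u\}$, so this norm is at most $C(t'-t)^\eta$. The lift of $X$ thus extends to a weakly geometric $\eta$-H\"older rough path on $[0,1]$, while $z\to\infty$ as $t\to1$.
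\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} I. Bailleul and R. Catellier. Non-explosion criteria for rough differential equations driven by unbounded vector fields. \emph{Ann. Fac. Sci. Toulouse Math.} 29 (2020).

\bibitem{BG} H. Boedihardjo and X. Geng. On the lack of Gaussian tail for rough line integrals along fractional Brownian paths. \emph{Probab. Theory Related Fields} 188 (2024).

\bibitem{CL} T. Cass and N. Lim. A Stratonovich--Skorohod integral formula for Gaussian rough paths. \emph{Ann. Probab.} 47 (2019).

\bibitem{CL2} T. Cass and N. Lim. A Stratonovich--Skorohod formula for Volterra Gaussian rough paths. arXiv:1806.02219.

\bibitem{CQ} L. Coutin and Z. Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} 122 (2002).

\bibitem{Davie} A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008).

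\bibitem{FH} P. K. Friz and M. Hairer. \emph{A Course on Rough Paths}, 2nd edition. Springer, 2020.

\bibitem{FV} P. K. Friz and N. B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{Gub} M. Gubinelli. Ramification of rough paths. \emph{J. Differential Equations} 248 (2010).

\bibitem{GL} M. Gubinelli and A. Lejay. Global existence for rough differential equations under linear growth conditions. Preprint, 2009.

\bibitem{Hairer} M. Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian motion. \emph{Ann. Probab.} 33 (2005).

\bibitem{HL} M. Hairer and X.-M. Li. Generating diffusions with fractional Brownian motion. \emph{Comm. Math. Phys.} 396 (2022).

\bibitem{HJT} Y. Hu, M. Jolis and S. Tindel. On Stratonovich and Skorohod stochastic calculus for Gaussian processes. \emph{Ann. Probab.} 41 (2013).

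\bibitem{Le} K. L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{Lejay09} A. Lejay. On rough differential equations. \emph{Electron. J. Probab.} 14 (2009).

\bibitem{Lejay12} A. Lejay. Global solutions to rough differential equations with unbounded vector fields. \emph{S\'eminaire de Probabilit\'es XLIV}, Springer, 2012.

\bibitem{LS} X.-M. Li and M. Scheutzow. Lack of strong completeness for stochastic flows. \emph{Ann. Probab.} 39 (2011).

\bibitem{LY} X.-M. Li and K. Ying. Strong completeness of SDEs and non-explosion for RDEs with coefficients having unbounded derivatives. Preprint, 2025.

\bibitem{Lyons} T. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana} 14 (1998).

\bibitem{MVN} B. B. Mandelbrot and J. W. Van Ness. Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.} 10 (1968).

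\bibitem{MM} T. Matsuda and A. Mayorcas. Pathwise uniqueness for multiplicative Young and rough differential equations driven by fractional Brownian motion. Preprint, 2023.

\bibitem{MP} T. Matsuda and N. Perkowski. An extension of the stochastic sewing lemma and applications to fractional stochastic calculus. \emph{Forum Math. Sigma} 12 (2024), e52.

\bibitem{NR} D. Nualart and A. R\u{a}\c{s}canu. Differential equations driven by fractional Brownian motion. \emph{Collect. Math.} 53 (2002).

\bibitem{RS} S. Riedel and M. Scheutzow. Rough differential equations with unbounded drift term. \emph{J. Differential Equations} 262 (2017).

\end{thebibliography}

\end{document}
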